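\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Fire retainment on groups of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amir, Baldasso, Gerasimova and Kozma proved that $o(n^{d-2})$ firefighters per round cannot save a positive proportion of a Cayley graph with polynomial growth of order $d$. We extend this, in sharp form, to every group of subexponential growth: up to a linear rescaling of the budget, saving a positive proportion is as hard as containing the fire, and the threshold is a total of $v(n)/n$ protected vertices by time $n$, where $v$ is the growth function. The same threshold governs the weaker goal of saving a set with growth equivalent to $v$, except possibly when $\log v(2n)/\log v(n)\to2$. In particular, no group of intermediate growth has polynomial retainment, and the critical exponent of the first Grigorchuk group is its growth exponent $0.767\ldots$, for containment and retainment alike. In contrast, we construct an elementary amenable group of exponential growth on which one firefighter per round achieves retainment.
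\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite finitely generated group, identified with one of its Cayley graphs, and let $\{f(n)\}$ be a sequence of non-negative integers. In Hartnell's firefighter game~\cite{hartnell}, a finite set $F_0$ burns at time zero. In round $n$ the player permanently protects up to $f(n)$ vertices that are not burning, after which every unprotected neighbor of a burning vertex starts to burn. Write $U$ for the set of vertices that never burn, $B_n$ for the ball of radius $n$ around the identity, and $v(n)=|B_n|$. We consider three goals, each weaker than the one before:
\begin{itemize}
\item \emph{containment} \cite{dmt}: the set $G\setminus U$ is finite;
\item \emph{strong retainment} \cite{abgk}: $\liminf_n |U\cap B_n|/v(n)>0$;
\item \emph{retainment} \cite{mpp}: $|U\cap B_n|\simeq v(n)$.
\end{itemize}
As usual, $u\simeq w$ means that $u(n)\le Cw(Cn)+C$ and $w(n)\le Cu(Cn)+C$ for some $C$ and all $n$. We say that $G$ has $\{f(n)\}$-containment if the first goal can be achieved for every $F_0$, and similarly for the other two.

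If $G$ has polynomial growth of order $d\ge2$, then a budget of order $n^{d-2}$ suffices for containment, by Dyer, Mart\'inez-Pedroza and Thorne~\cite{dmt}, and $o(n^{d-2})$ does not, by Amir, Baldasso and Kozma~\cite{abk}. Amir, Baldasso, Gerasimova and Kozma extended the lower bound to retainment, which coincides with strong retainment on these groups.

\begin{theo}\label{t:old}\textnormal{(\cite[Theorem 1.3]{abgk})}
If $G$ has polynomial growth of order $d\ge2$ and $f(n)=o(n^{d-2})$, then $\{f(n)\}$-retainment fails on $G$.
\end{theo}

The proof in~\cite{abgk} uses an isoperimetric inequality that loses the factor $v(2n)/v(n)$, which is unbounded outside of polynomial growth. For intermediate growth, even containment has been only partly understood. A lower bound $v(n)\ge e^{cn^\alpha}$ rules out containment with budget $e^{n^\beta}$ for $\beta<\alpha/(1+\alpha)$, and for Grigorchuk groups the exponent can be raised to $1/2$~\cite{abk}. Amir and Yang~\cite{ay} found the critical exponent for a family of permutational wreath products. For exponential growth, the critical exponential rate for containment is the growth rate, by Lehner~\cite{ln}.

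Our main result extends Theorem~\ref{t:old} to subexponential growth. Throughout the paper, $g(n)=f(1)+\dots+f(n)$. We call $f$ \emph{subcritical} for $G$ if
\begin{equation}\label{eq:subcritical}
n\,g(Cn)=o(v(n))\quad\text{for every }C\in\N.
\end{equation}

\begin{theo}\label{t:main}
Let $G$ have subexponential growth, and let $f$ be subcritical for $G$. Then $G$ does not have strong $\{f(n)\}$-retainment. Moreover, $G$ does not have $\{f(n)\}$-retainment if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\liminf_n \log v(2n)/\log v(n)<2$;
\item[(b)] $f(n)=O(e^{n^\alpha})$ for some $\alpha<1$;
\item[(c)] $\sum_j \log(1+g(2^j))/\log v(2^j)<\infty$;
\item[(d)] $G$ has a finite-index subgroup isomorphic to a direct power $H^p$ with $p\ge2$.
\end{enumerate}
\end{theo}

Condition (a) holds as soon as $v(n)\le e^{n^\alpha}$ for some $\alpha<1$ and infinitely many $n$, so Theorem~\ref{t:old} is a special case. Condition (d) holds for every finitely generated branch group.

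The assumption~\eqref{eq:subcritical} is the right one. For $K\in\N$, let $f_K$ be the budget whose partial sums are $Kg(Kn)$. A rescaling of this kind is what a quasi-isometry does to the budget~\cite{mpp}. We have $f_K\simeq f$ when $f$ is non-decreasing, and $f_K$ is subcritical exactly when $f$ is. The next theorem locates the containment threshold on every Cayley graph, with universal constants. Its second part uses the strategy of protecting a distant sphere, as in~\cite{dmt}.

\begin{theo}\label{t:containment}
Let $G$ be any infinite finitely generated group.
\begin{enumerate}
\item If $8n\,g(4n)\le v(n)$ for all large $n$, then $G$ does not have $\{f(n)\}$-containment.
\item If $n\,g(n)\ge v(3n)$ for infinitely many $n$, then $G$ has $\{f(n)\}$-containment.
\end{enumerate}
Consequently, $G$ has $\{f_K(n)\}$-containment for some $K$ if and only if $f$ is not subcritical.
\end{theo}

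Thus, up to rescaling, containment and strong retainment are equivalent on every group of subexponential growth. For polynomial and stretched exponential budgets, retainment is equivalent to them as well.

\begin{cor}\label{c:exponents}
Let $G$ have subexponential growth.
\begin{enumerate}
\item $G$ has $\{f(n)\}$-retainment for some polynomial $f$ if and only if it has polynomial growth.
\item Let $0<\alpha<1$. If $\liminf_n n^{-\alpha}\log v(n)<\infty$, then $G$ has $\{\lfloor e^{Kn^\alpha}\rfloor\}$-containment for some $K$. Otherwise, it does not have $\{\lfloor e^{Kn^\alpha}\rfloor\}$-retainment for any $K$.
\end{enumerate}
\end{cor}

For the first Grigorchuk group, $\log\log v(n)/\log n$ converges to $\alpha_0\approx0.7674$, by Bartholdi~\cite{bartholdi} and Erschler and Zheng~\cite{ez}. The budget $e^{n^\alpha}$ therefore suffices for containment when $\alpha>\alpha_0$, and does not suffice even for retainment when $\alpha<\alpha_0$. This answers negatively the question in~\cite{abk} of whether the exponent $1/2$ is tight.

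The main step towards Theorem~\ref{t:main} needs no growth assumption. It says that cheap retainment almost reverses the inequality $v(2n)\le v(n)^2$.

\begin{theo}\label{t:super}
Suppose that $G$ has $\{f(n)\}$-retainment for a subcritical $f$. Then there is $\kappa>0$ such that
\begin{equation}\label{eq:super}
v(n)^2\le \big(n\,g(8n)\big)^{\kappa}\,v(2n)\quad\text{for all large }n.
\end{equation}
Furthermore,
\begin{equation}\label{eq:small}
\log\big(n\,g(8n)\big)=o(\log v(n)),
\end{equation}
and hence $\log v(2n)/\log v(n)\to2$.
\end{theo}

The same argument sharpens Theorem~\ref{t:old} in its own setting: below the containment threshold, it gives an exact criterion that involves no rescaling.

\begin{theo}\label{t:polynomial}
Let $G$ have polynomial growth of order $d\ge2$, and suppose that $8n\,g(4n)\le v(n)$ for all large $n$. Then $G$ has $\{f(n)\}$-retainment if and only if $\liminf_n g(n)/n^{d-1}>0$.
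\end{theo}

We have not been able to remove the alternatives (a)--(d) from the second assertion of Theorem~\ref{t:main}.

\begin{question}
Can a group of subexponential growth have $\{f(n)\}$-retainment for a subcritical $f$?
\end{question}

In any example, $\log v(2n)/\log v(n)$ would tend to $2$, and $g(n)$ would exceed $v(n)^{1/\log^2n}$ infinitely often.

Free groups show that Theorem~\ref{t:main} needs some assumption on $G$. Since lamplighter groups have no subexponential retainment~\cite[Theorem 1.8]{abgk}, one might expect amenability to be enough. Our final result shows that, for retainment, it is not.

\begin{theo}\label{t:amenable}
For every $f$ with infinitely many non-zero terms, there is an elementary amenable group of exponential growth that has $\{f(n)\}$-retainment.
\end{theo}

\section{Notation and preliminaries}

We write $e$ for the identity, $|x|$ for the word length of $x$, and $\phi(n)=\log v(n)$. Edges correspond to right multiplication by generators, so left translations are graph automorphisms. Subexponential growth means that $\phi(n)/n\to0$. For positive integers $n$ and $m$,
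\begin{equation}\label{eq:growth}
v(n+m)\le v(n)v(m)\qquad\text{and}\qquad v(3mn)\ge m\,v(n).
\end{equation}
The second inequality is obtained by placing $m$ disjoint balls of radius $n$ along a geodesic.

Given an initial fire and a strategy, let $F_n$ and $P_n$ be the sets of burning and protected vertices after round $n$. Then $|P_n|\le g(n)$, and $F_n\cap P_m=\emptyset$ for all $n$ and $m$. If $F_0\subset B_\rho$, then $F_n\subset B_{\rho+n}$. By induction, every path $x_0,\dots,x_\ell$ satisfies
\begin{equation}\label{eq:spread}
x_0\in F_n\ \text{ and }\ x_i\notin P_{n+i}\text{ for }1\le i\le\ell\quad\Longrightarrow\quad x_\ell\in F_{n+\ell}.
\end{equation}

For disjoint finite sets $A$ and $P$, let $N_r^P(A)$ be the set of vertices joined to $A$ by a path of length at most $r$ with no vertex in $P$. We estimate these sets by means of Lemma~\ref{l:paths} in the appendix.

\section{Proof of Theorem~\ref{t:containment}}

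The lower bounds in~\cite{abk} apply an isoperimetric inequality once per round. We instead follow the fire along translates of long geodesics, doubling the elapsed time at each step. This shows that the fire has the same growth as the group.

\begin{lemma}\label{l:fire}
Suppose that $8n\,g(4n)\le v(n)$ for all $n\ge n_0$, where $n_0\ge1$, and let $F_0=B_{n_0}$. Then, for every strategy and every $k\ge n_0$,
\[
|F_{24k}|\ge v(k)\qquad\text{and}\qquad F_{24k}\subset B_{25k}.
\]
\end{lemma}

\begin{proof}
We claim that $|F_{2n}|\ge v(n)/2$ whenever $n=2^jn_0$. This is clear for $j=0$. If it holds for $n$, apply Lemma~\ref{l:paths} with $A=F_{2n}$, $P=P_{4n}$ and $r=2n$. Since
\[
\frac{r|P|}{|A|}\le\frac{4n\,g(4n)}{v(n)}\le\frac12,
\]
the set $N_{2n}^P(A)$ has at least $v(2n)/2$ elements. It is contained in $F_{4n}$ by~\eqref{eq:spread}, which proves the claim.

Given $k\ge n_0$, choose $n=2^jn_0$ with $6k\le n<12k$. Then~\eqref{eq:growth} gives $|F_{24k}|\ge v(6k)/2\ge v(k)$. The inclusion holds because $n_0\le k$.
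\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:containment}]
Part (1) follows from Lemma~\ref{l:fire}. For part (2), take $n$ with $F_0\subset B_n$ and $ng(n)\ge v(3n)$. One of the spheres of radii $2n+1,\dots,3n$ has at most $v(3n)/n\le g(n)$ vertices. It can be protected in the first $n$ rounds, during which the fire stays in $B_{2n}$.

If $f$ is subcritical, part (1) applies to every $f_K$. Otherwise there are $C$ and $\delta>0$ with $ng(Cn)\ge\delta v(n)$ for infinitely many $n$. Let $K\ge\max(4C,4/\delta)$. For large such $n$, the integer $m=\lfloor n/3\rfloor$ is at least $n/4$, so $mKg(Km)\ge v(n)\ge v(3m)$. Hence part (2) applies to $f_K$.
\end{proof}

\section{Proofs of Theorems~\ref{t:super} and~\ref{t:polynomial}}

Both proofs rest on the following argument. Suppose that a small ball contains many burning vertices and many vertices of $U$, compared with the budget. Along unprotected paths, each of these two sets can be enlarged to a set of size $v(n)/2$ lying in a ball of radius slightly more than $n$. Unless $v(2n)$ is nearly $v(n)^2$, a second enlargement makes each set cover most of $B_n$. The two sets then meet, and the fire enters $U$.

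Throughout this section, we write $q(n)=10n\,g(8n)$.

\begin{lemma}\label{l:key}
Fix an initial fire and a strategy. Let $1\le m\le n/2$, and suppose that
\[
\min\big(|F_m\cap B_m|,\,|U\cap B_m|\big)\ge q(n)>0.
\]
Then $v(n)^2\le q(n)\,v(2n+m)$.
\end{lemma}

\begin{proof}
Put $q=q(n)$ and $P=P_{8n}$, so that $|P|\le q/(10n)$. The sets
\[
A_1=F_m\cap B_m\qquad\text{and}\qquad A_2=(U\cap B_m)\setminus P
\]
are disjoint from $P$ and have at least $q/2$ elements each. Thus $n|P|/|A_i|\le1/2$, and Lemma~\ref{l:paths} shows that $A_i'=N_n^P(A_i)$ has at least $v(n)/2$ elements. Also, $A_i'\subset B_{n+m}\setminus P$.

Let $r=2n+m\le5n/2$. Every $a\in A_i'$ satisfies $aB_r\supset B_n$, so a second application of Lemma~\ref{l:paths} gives
\begin{equation}\label{eq:missed}
\big|B_n\setminus N_r^P(A_i')\big|\le\frac{r|P|}{|A_i'|}\,v(r)\le\frac{q\,v(r)}{2v(n)},\qquad i=1,2.
\end{equation}
If $N_r^P(A_1')$ and $N_r^P(A_2')$ had a common vertex, some path of length at most $2(n+r)=6n+2m$ would join $A_1$ to $A_2$ while avoiding $P_{8n}$. Since $m+(6n+2m)\le8n$, a vertex of $U$ would then burn, by~\eqref{eq:spread}. So the two sets are disjoint, and adding the two bounds in~\eqref{eq:missed} yields $v(n)\le q\,v(r)/v(n)$.
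\end{proof}

The next lemma supplies the hypothesis of Lemma~\ref{l:key}.

\begin{lemma}\label{l:both}
Suppose that $8n\,g(4n)\le v(n)$ for all large $n$ and that $G$ has $\{f(n)\}$-retainment. Then $q(n)\to\infty$, and there are an initial fire, a strategy and $M\in\N$ such that
\begin{equation}\label{eq:both}
\min\big(|F_{Mk}\cap B_{Mk}|,\,|U\cap B_{Mk}|\big)\ge v(k)\quad\text{for all large }k.
\end{equation}
\end{lemma}

\begin{proof}
Take the initial fire of Lemma~\ref{l:fire} and a retaining strategy for it. As $U\ne\emptyset$, the sequence $f$ is not identically zero, so $q(n)\to\infty$. There is $C\in\N$ with $v(n)\le C|U\cap B_{Cn}|+C$ for all $n$. Taking $n=6Ck$ and using~\eqref{eq:growth}, we get $|U\cap B_{6C^2k}|\ge2v(k)-1\ge v(k)$. So $M=\max(25,6C^2)$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Fix the initial fire, the strategy and $M$ given by Lemma~\ref{l:both}. Let $k=k(n)$ be the least integer with $v(k)\ge q(n)$. Then $k\to\infty$, and for large $n$,
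\begin{equation}\label{eq:k}
q(n)\le v(k)\le v(1)v(k-1)\le v(1)q(n).
\end{equation}
We also have $k=o(n)$. Indeed, for fixed $\varepsilon>0$ and $\ell=\lceil\varepsilon n\rceil$, subcriticality gives
\[
q(n)\le\frac{10}{\varepsilon}\,\ell\,g\big(\lceil8/\varepsilon\rceil\ell\big)\le v(\ell)\quad\text{for all large }n.
\]
For large $n$ we may therefore apply Lemma~\ref{l:key} with $m=Mk$, and obtain
\begin{equation}\label{eq:main}
v(n)^2\le v(k)\,v(2n+Mk)\le v(k)^{M+1}v(2n).
\end{equation}
Together with~\eqref{eq:k}, this proves~\eqref{eq:super}.

For~\eqref{eq:small}, it suffices by~\eqref{eq:k} to show that $\phi(k)=o(\phi(n))$. Put $x_j=\phi(3^j)$ and $\Delta_j=x_{j+1}-x_j\ge0$. For large $n=3^j$ we have $k\le3^{j-2}$ and $2n+Mk\le3^{j+1}$. The first inequality in~\eqref{eq:main} then gives $2x_j\le x_{j-2}+x_{j+1}$, that is,
\[
\Delta_j\ge\Delta_{j-1}+\Delta_{j-2}.
\]
It follows that $\Delta_{j+2}\ge2\Delta_j$ for all large $j$, and summing gives $x_{j+2}\ge2x_j-O(1)$. Since $x_j\to\infty$, we conclude that $x_{j+2}\ge\frac32x_j$ for all large $j$.

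Now fix $s\in\N$. If $n$ is large and $3^j\le n<3^{j+1}$, then $k\le3^{j-2s}$, and so
\[
\phi(k)\le x_{j-2s}\le(2/3)^sx_j\le(2/3)^s\phi(n).
\]
As $s$ is arbitrary, \eqref{eq:small} follows. The last assertion is a consequence of \eqref{eq:super}, \eqref{eq:small} and $\phi(2n)\le2\phi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:polynomial}]
Assume retainment, and take $M$ from Lemma~\ref{l:both}. For large $n$, let $k=\lfloor n/(2M)\rfloor$. Either $q(n)>v(k)$, or Lemma~\ref{l:key} applies with $m=Mk$ and gives $q(n)\ge v(n)^2/v(3n)$. In both cases $q(n)\ge cn^d$, with $c>0$ independent of $n$. Since $g$ is non-decreasing, $\liminf_n g(n)/n^{d-1}>0$.

Conversely, suppose that $g(n)\ge\delta n^{d-1}$ for large $n$, and let $\varepsilon=2^{-s}\le1/4$. For each $j\ge s$, pick $y_j$ with $|y_j|=2^j$. Some sphere $S_j$ around $y_j$, of radius in $(\varepsilon2^j,\varepsilon2^{j+1}]$, has size at most $v(\varepsilon2^{j+1})/(\varepsilon2^j)\le C(\varepsilon2^j)^{d-1}$, where $C$ depends only on $G$. Fix $\varepsilon$ with $2C(4\varepsilon)^{d-1}\le\delta$.

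Given $F_0$, choose $j_0$ large and protect $S_{j_0},S_{j_0+1},\dots$ in this order. For $j\ge j_0$,
\[
|S_{j_0}|+\dots+|S_j|\le2C(\varepsilon2^j)^{d-1}\le g(2^{j-2}),
\]
so $S_j$ is complete by round $2^{j-2}$. The ball bounded by $S_j$ is at distance at least $2^{j-1}$ from $e$, so the fire has not reached it by then, and it never burns. Hence $|U\cap B_{2^{j+1}}|\ge v(\varepsilon2^j)$ for all $j\ge j_0$, which gives retainment.
\end{proof}

\section{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:exponents}}

Theorem~\ref{t:super} leaves only groups whose growth is close to exponential. To rule out strong retainment on these, we send the fire along a geodesic to a random target with exponentially decaying law. Such a path is unlikely to be blocked early, because its starting point is random, and unlikely to be blocked late, by Lemma~\ref{l:weights}. Case (d) uses the fiber argument of~\cite[Section 4]{abgk}.

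\begin{proof}[Proof of Theorem~\ref{t:main}]
Since strong retainment implies retainment, we may assume throughout that $G$ has $\{f(n)\}$-retainment. Theorem~\ref{t:super} then gives $\phi(2n)/\phi(n)\to2$, and
\begin{equation}\label{eq:regime}
\phi(n)=n^{1-o(1)},\qquad \log g(n)=o(\phi(n)).
\end{equation}
We derive a contradiction from strong retainment, and from each of (a)--(d).

\medskip\noindent\emph{Strong retainment.}
Take the initial fire of Lemma~\ref{l:fire} and any strategy. For large $n$, let $\beta=\phi(n)/(100n)$, and let $\mu_\beta$ be the probability measure on $G$ proportional to $e^{-\beta|z|}$. Choose $a$ uniformly in $F_{24n}$ and, independently, $z$ with law $\mu_\beta$. Since $|a|\le25n$, Lemma~\ref{l:weights}(1) gives
\begin{equation}\label{eq:lower}
\PP(az\in U)\ge e^{-25\beta n}\mu_\beta(U)=v(n)^{-1/4}\mu_\beta(U).
\end{equation}

Let $\gamma_z$ be the geodesic from $e$ to $z$ fixed in the appendix. For every $y\in G$ and $i\ge1$,
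\[
\PP\big(|z|\ge i,\ a\gamma_z(i)=y\big)\le\min\big(v(n)^{-1},e^{-\beta i}\big)\le v(n)^{-1/2}e^{-\beta i/2}.
\]
Here the bound $v(n)^{-1}$ comes from conditioning on $z$ and using $|F_{24n}|\ge v(n)$. The bound $e^{-\beta i}$ comes from conditioning on $a$ and using Lemma~\ref{l:weights}(2).

If $az\in U$, then~\eqref{eq:spread} shows that $a\gamma_z(i)\in P_{24n+i}$ for some $1\le i\le|z|$. A union bound and~\eqref{eq:lower} give
\[
\mu_\beta(U)\le v(n)^{-1/4}\sum_{i\ge1}g(24n+i)\,e^{-\beta i/2}.
\]
By~\eqref{eq:regime}, if $n$ is large then $g(s)\le v(s)^{1/400}$ for all $s\ge n$. For $j\ge0$ and $jn<i\le(j+1)n$, the $i$th term of the sum is therefore at most
\[
v(n)^{(25+j)/400}\,v(n)^{-j/200}=v(n)^{1/16}\,v(n)^{-j/400}.
\]
Hence $\mu_\beta(U)\le2n\,v(n)^{-3/16}$ for large $n$, and this tends to zero by~\eqref{eq:regime}. Subexponential growth implies that $\beta\to0$. By Lemma~\ref{l:weights}(3), $\liminf_r|U\cap B_r|/v(r)=0$, so no strategy achieves strong retainment for this initial fire.

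\medskip\noindent\emph{Cases (a), (b) and (c).}
Condition (a) contradicts $\phi(2n)/\phi(n)\to2$. In view of~\eqref{eq:regime}, condition (b) implies (c). So assume (c). By~\eqref{eq:super}, for large $j$,
\[
\frac{\phi(2^{j+1})}{2^{j+1}}\ge(1-\varepsilon_j)\frac{\phi(2^j)}{2^j},
\qquad\text{where }\ \varepsilon_j=\frac{\kappa\log\big(2^jg(2^{j+3})\big)}{2\phi(2^j)}.
\]
The series $\sum_j j/\phi(2^j)$ converges by~\eqref{eq:regime}, and $\phi(2^{j+3})\le8\phi(2^j)$. Thus (c) gives $\sum_j\varepsilon_j<\infty$. It follows that $\phi(2^j)/2^j$ is bounded away from zero, contrary to subexponential growth.

\medskip\noindent\emph{Case (d).}
Fix the initial fire, the strategy and $M$ given by Lemma~\ref{l:both}. Write the finite-index subgroup as $H\times H'$, with $H'=H^{p-1}$. Choose a finite generating set of $H$, and generate $H'$ by its $p-1$ copies. A finite-index subgroup is quasi-isometric to $G$ via the inclusion. So there is $D\in\N$ such that all these generators have length at most $D$ in $G$ and, for all $n\ge1$, every vertex of $B_n$ is within distance $D$ of
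\[
X=B^H_{Dn}\times B^{H'}_{Dn}.
\]
In particular $v(n)\le v(D)|B^H_{Dn}|^p$, so each of the two factors of $X$ has at least $(v(n)/v(D))^{1/p}$ elements.

Let $T=9D^2n$, and let $Y$ be the set of points of $X$ within distance $D$ of $P_T$. By~\eqref{eq:growth} and~\eqref{eq:regime}, $|Y|\le v(D)g(T)=v(n)^{o(1)}$. Call a fiber $\{x\}\times B^{H'}_{Dn}$ or $B^H_{Dn}\times\{y\}$ of $X$ \emph{free} if it misses $Y$. For large $n$ there are free fibers of both kinds, and at most $|Y|^2$ points of $X$ lie on no free fiber. Thus all but $v(D)|Y|^2\le v(n)^{o(1)}$ vertices of $B_n$ are within distance $D$ of a free fiber.

Two points of a free fiber are joined in $G$ by a path of length at most $2D^2n$ that stays within distance $D$ of the fiber, and so avoids $P_T$. Fibers of different kinds intersect. Using at most three fibers, we can therefore join any two vertices within distance $D$ of free fibers by a path of length at most $6D^2n+2D\le T-n$ that avoids $P_T$.

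Now take $n=Mk$ with $k$ large. By~\eqref{eq:both}, each of $F_n\cap B_n$ and $U\cap B_n$ has at least $v(k)\ge v(n)^{1/M}$ elements. So one of the paths above joins $F_n$ to $U$, contradicting~\eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exponents}]
Polynomial growth gives containment with a polynomial budget, by Theorem~\ref{t:containment}(2). Conversely, a polynomial budget that achieves retainment is not subcritical, by Theorem~\ref{t:main}(b). Hence $v(n)\le n^C$ for some $C$ and infinitely many $n$. By van den Dries and Wilkie's version of Gromov's theorem~\cite{vdw}, a group with this property is virtually nilpotent, and so has polynomial growth.

For part (2), if $\liminf_n n^{-\alpha}\phi(n)<\infty$, then $v(3n)\le e^{Kn^\alpha}$ for some $K$ and infinitely many $n$, and Theorem~\ref{t:containment}(2) applies. Otherwise $\lfloor e^{Kn^\alpha}\rfloor$ is subcritical for every $K$, and Theorem~\ref{t:main}(b) applies.
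\end{proof}

\section{Fire retaining on an amenable group}

The group in Theorem~\ref{t:amenable} is a variant of the elementary amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir~\cite{oos}, and like them it is a limit of virtually free groups. It contains a chain of finite subgroups $E_0\subset E_1\subset\cdots$ whose union has exponential growth in the ambient metric. Protecting a suitable coset of $E_{k-1}$ will delay the fire long enough to protect the coset of $E_k$ containing it. We use standard facts on HNN extensions and their trees, including that an HNN extension of a finite group is virtually free and hence residually finite; see~\cite{serre}.

\begin{proof}[Proof of Theorem~\ref{t:amenable}]
\emph{The group.}
We construct groups $G_k$, $k\ge0$, each generated by two elements $a$ and $t$. Writing $a_i=t^iat^{-i}$, they will have the following property: the subgroup $E_k=\langle a_0,\dots,a_k\rangle$ of $G_k$ is finite, $a_k\notin\langle a_0,\dots,a_{k-1}\rangle$, and $G_k$ is the HNN extension of $E_k$ in which $t$ conjugates $\langle a_0,\dots,a_{k-1}\rangle$ to $\langle a_1,\dots,a_k\rangle$. Start with $G_0=\langle a,t\mid a^2\rangle$.

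Given $G_k$, choose $T_k\ge1$ with $g(T_k)\ge|E_k|$. Let $d_k$ be the largest word length in $G_k$ of an element of $E_k$, and choose $r_k\ge2T_k+d_k$ larger than all earlier $r_j$. By Britton's lemma, $a_{k+1}\notin E_k$. Take a homomorphism $\pi$ from $G_k$ to a finite group that is injective on the union of $E_k$, $\{a_{k+1}\}$ and the ball of radius $r_k$. Set
\[
E_{k+1}=\langle\pi(a_0),\dots,\pi(a_{k+1})\rangle,
\]
and let $G_{k+1}$ be the HNN extension of $E_{k+1}$ along the isomorphism $\pi(E_k)\to\pi(tE_kt^{-1})$ given by conjugation by $\pi(t)$. Its generators are $a=\pi(a_0)$ and the stable letter $t$, and it has the required property.

The map $\pi$ factors through the epimorphism $G_k\to G_{k+1}$ that sends $a$ to $a$ and $t$ to $t$. This epimorphism is therefore injective on $E_k$ and on the ball of radius $r_k$. Let $\Gamma$ be the direct limit of the $G_k$, with generators $a$ and $t^{\pm1}$. Then $G_k\to\Gamma$ is also injective on each of these two sets, and we regard $E_0\subset E_1\subset\cdots$ as subgroups of $\Gamma$, with union $E$.

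The exponent sum of $t$, which we call the \emph{height}, is a homomorphism onto $\Z$ from each $G_k$ and from $\Gamma$. Its kernel in $\Gamma$ is generated by the $a_i$, $i\in\Z$, and is locally finite. So $\Gamma$ is elementary amenable. Since $a_k\notin\langle a_0,\dots,a_{k-1}\rangle$ for every $k$, the elements
\[
a_0^{\eta_0}\cdots a_{n-1}^{\eta_{n-1}}=(a^{\eta_0}t)\cdots(a^{\eta_{n-1}}t)\,t^{-n},\qquad\eta_i\in\{0,1\},
\]
are distinct, so $|E\cap B_{3n}|\ge2^n$. Thus $\Gamma$ has exponential growth, and any strategy that saves a left coset of $E$ achieves retainment.

\medskip\noindent\emph{A separation property.}
We claim that, for $k,m\ge1$, every path in $\Gamma$ of length at most $2T_k$ from $e$ to $t^mE_k$ meets $t^mE_{k-1}$.

Let the path end at $t^my$, with $y\in E_k$. Comparing heights gives $m\le2T_k$. Lift the path to $G_k$, starting at $e$. Its endpoint and the element $t^my$ of $G_k$ both lie in the ball of radius $r_k$ and have the same image in $\Gamma$, so they are equal. Now project the lifted path to the Bass--Serre tree of $G_k$, whose vertices are the left cosets of $E_k$. The vertices $E_k,tE_k,\dots,t^mE_k$ form a geodesic in this tree, so the path makes a step from $t^{m-1}E_k$ to $t^mE_k$. This step raises the height, so it is multiplication by $t$. It therefore ends in
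\[
t^{m-1}E_kt\cap t^mE_k=t^m\big(t^{-1}E_kt\cap E_k\big)=t^mE_{k-1},
\]
where the last equality is Britton's lemma. This proves the claim.

\medskip\noindent\emph{The strategy.}
Given $F_0\subset B_\rho$, put $m=2\rho+T_0$. List the elements of $t^mE$, beginning with $t^mE_0$, continuing with the rest of $t^mE_1$, and so on. In round $n$, protect those of the next $f(n)$ entries that are not burning. A vertex of $t^mE_k$ can then catch fire only before round $T_k$.

Suppose that some vertex of $t^mE$ burns, and let $t^my$ be one that does so at the earliest time $\tau$. Follow a geodesic from $e$ to a suitable point of $F_0$, and then follow the fire to $t^my$. This gives a path of length at most $\rho+\tau$. It meets $t^mE$ only at its endpoint, by the choice of $\tau$ and because $m>\rho$. Comparing heights gives $\tau\ge m-\rho=\rho+T_0$, so $y\notin E_0$. Let $k\ge1$ be such that $y\in E_k\setminus E_{k-1}$. Then $\tau<T_k$, so the path has length at most $2\tau<2T_k$. It does not meet $t^mE_{k-1}$, contradicting the claim. Hence $t^mE\subset U$.
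\end{proof}

\appendix

\section{Averaging over geodesics}

For each $z\in G$, fix a geodesic $\gamma_z(0),\dots,\gamma_z(|z|)$ from $e$ to $z$. The first lemma is a form of the averaging argument of Coulhon and Saloff-Coste~\cite{csc}, which also underlies the Poincar\'e inequality used in~\cite{abgk}.

\begin{lemma}\label{l:paths}
Let $A$ and $P$ be disjoint finite subsets of $G$, with $A\ne\emptyset$, and let $r\in\N$. There is $a\in A$ such that
\[
\big|aB_r\setminus N_r^P(A)\big|\le\frac{r|P|}{|A|}\,v(r).
\]
\end{lemma}

\begin{proof}
If $a\in A$, $z\in B_r$ and $az\notin N_r^P(A)$, then $a\gamma_z(i)\in P$ for some $1\le i\le|z|$. For fixed $z$ and $i$, this holds for at most $|P|$ elements $a$. So there are at most $r|P|v(r)$ such pairs $(a,z)$, and the lemma follows by averaging over $a$.
\end{proof}

The weights in the second lemma are those of the Patterson--Sullivan construction, and its part (2) is the easy half of Sullivan's shadow lemma~\cite{sullivan}.

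\begin{lemma}\label{l:weights}
Let $G$ be infinite and of subexponential growth. For $\beta>0$, let $\mu_\beta$ be the probability measure on $G$ proportional to $e^{-\beta|z|}$. For all $V\subset G$, $a,y\in G$ and $i\in\N$:
\begin{enumerate}
\item $\mu_\beta(a^{-1}V)\ge e^{-\beta|a|}\mu_\beta(V)$;
\item $\mu_\beta\{z:|z|\ge i,\ \gamma_z(i)=y\}\le e^{-\beta i}$;
\item $\liminf_{\beta\to0}\mu_\beta(V)\ge\liminf_{r\to\infty}|V\cap B_r|/v(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights are summable by subexponential growth. Part (1) follows from $|a^{-1}z|\le|a|+|z|$. In part (2), each $z$ in the set satisfies $|y^{-1}z|=|z|-i$, so $\mu_\beta(z)=e^{-\beta i}\mu_\beta(y^{-1}z)$, and we sum over $z$. For part (3), the identity $e^{-\beta|z|}=(1-e^{-\beta})\sum_{r\ge|z|}e^{-\beta r}$ gives
\[
\mu_\beta(V)=\frac{\sum_{r\ge0}e^{-\beta r}|V\cap B_r|}{\sum_{r\ge0}e^{-\beta r}v(r)}.
\]
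This is a weighted average of the ratios $|V\cap B_r|/v(r)$, in which the weight of each fixed $r$ tends to zero as $\beta\to0$.
\end{proof}

\end{document}
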